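\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\mm}{\mathfrak m}
\newcommand{\OO}{\mathcal O}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Pall}{\mathcal P_{N;m}}
\newcommand{\Pclass}{\mathcal P_{N;m,d}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\title[Minima of higher Milnor and Tjurina numbers]
{An elementary proof of the sharp minima of higher Milnor and Tjurina numbers}
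\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the formulas of Hu, Yau, Yu and Zuo for the
least higher Milnor and Tjurina numbers of an isolated singularity of
given dimension and multiplicity $m$. The lower bounds come from one
linear map on jets, which replaces the power $x_i^{m-1}$ by the $i$-th
partial derivative. For a general germ this map carries a monomial
ideal onto each higher Jacobian ideal, and the bounds become counts of
monomials. The matching upper bounds are counts of initial forms.
The only theorem of commutative algebra that we quote is Nakayama's lemma.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and statement of the minimum theorem}

\subsection{The invariants and the class of polynomials}

Hu, Yau, Yu and Zuo \cite{HYYZ} recently found the smallest higher
Milnor and Tjurina numbers that occur in a given dimension and
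multiplicity, together with polynomials that realize all of them at
once. The purpose of this paper is to prove their result, in its full
generality, by elementary linear algebra.

Throughout, $N\geq1$ and $m\geq2$ are fixed, $\mm$ is the maximal ideal
of $\OO=\C[\![x_1,\ldots,x_N]\!]$, and $J(f)=(f_{x_1},\ldots,f_{x_N})$.
All dimensions are taken over $\C$.

\begin{definition}
For $f\in\mm^m$ and $k\geq0$, the \emph{higher Milnor and Tjurina
numbers} are
\[
 \mu_k(f)=\dim\OO/\mm^kJ(f),\qquad
 \tau_k(f)=\dim\OO/(f,\mm^kJ(f)).
\]
The value $\infty$ is allowed.
\end{definition}

Let $P=\C[x_1,\ldots,x_N]$, and let $P_v$ be its space of forms of
degree $v$. The minima are taken over
\[
 \Pall=\{f\in P:\ \ord f=m,\ \mu_0(f)<\infty\}.
\]
We write $\Pclass$ for the set of members of $\Pall$ of degree $d$.

\subsection{The formulas}

\begin{notation}
Let $q=m-1$ and $S=N(m-2)$. A monomial is \emph{reduced} if all its
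exponents are less than $q$. Let $h_i$ be the number of reduced
monomials of degree $i$. Thus $\sum_ih_it^i=(1+t+\cdots+t^{q-1})^N$,
and $h_i=0$ for $i>S$. Let
\[
 p(v)=\dim\OO/\mm^v=\binom{N+v-1}{N}\qquad(v\geq0),
\]
so that $p(0)=0$. Given $k\geq0$, we always write
\[
 j=\max\{k-1,0\},
\]
and we define
\begin{align*}
 B(k)&=p(q+k)+\sum_{v\geq q+k}h_v,\\
 Q(j)&=\sum_{i\geq j}\min\{h_i,h_{i+m+1}\},\\
 T(k)&=B(k)-p(j)-Q(j).
\end{align*}
\end{notation}

Here $B$ and $Q$ are the functions $B_{N,m}$ and $Q_{N,m}$ of
\cite{HYYZ}. Every monomial of degree less than $q$ is reduced, so
$B(0)=q^N$. The definition of $T$ therefore reads
\[
 T(0)=(m-1)^N-Q(0),\qquad
 T(k)=B(k)-\binom{N+k-2}{N}-Q(k-1)\quad(k\geq1).
\]
The following are the three theorems of \cite[\S1.2]{HYYZ}.

\begin{thmintro}\label{thm:main}
For all $N\geq1$, $m\geq2$ and $k\geq0$,
\[
 \min_{f\in\Pall}\mu_k(f)=B(k),\qquad
 \min_{f\in\Pall}\tau_k(f)=T(k).
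\]
\end{thmintro}

\begin{thmintro}\label{thm:family}
Let $F=x_1^m+\cdots+x_N^m$ and $\ell=x_1+\cdots+x_N$. If
\begin{equation}\label{eq:family}
 f=F+\lambda\ell^{m+1}+g,\qquad \lambda\in\C^\times,\quad g\in\mm^{m+2},
\end{equation}
then $\mu_k(f)=B(k)$ and $\tau_k(f)=T(k)$ for all $k\geq0$.
In particular, $f\in\Pall$ when $g$ is a polynomial.
\end{thmintro}

As in \cite{HYYZ}, we call \eqref{eq:family} the
\emph{Fermat--Lefschetz family}.

\begin{thmintro}\label{thm:generic}
For $d>m$, the space $V_{m,d}=P_m\oplus\cdots\oplus P_d$ has a nonempty
Zariski open subset $U\subseteq\Pclass$ such that $\mu_k(f)=B(k)$ and
$\tau_k(f)=T(k)$ for all $f\in U$ and all $k\geq0$.
\end{thmintro}

\subsection{Comparison with earlier work}

Several cases were known before \cite{HYYZ}. At order $k=0$, the
minimal Tjurina numbers of deformations of Fermat singularities were
found by Brian\c{c}on, Granger and Maisonobe \cite{BGM} for $N=2$ and
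by Wahl \cite[Example~4.7]{Wahl} for $N=3$. According to
\cite[\S1.3 and \S6.2]{HYYZ}, on whose account we rely here, Eriksson
proved the order-zero bound for arbitrary isolated germs with $N=2,3$,
using in the plane a count of generators reduced by Euler's identity,
and found the attainer $F+\ell^{m+1}$ for $N=3$. By the same account,
the correction $Q(0)$ occurs in work of Ma and Zuo on general Fermat
deformations. At higher orders, Liu, Yau and Zhang
\cite[Proposition~4.1]{LYZ} proved that $\mu_k=B(k)$ for germs with a
smooth projective tangent cone.

The only complete proof of Theorem~\ref{thm:main} known to us is that
of \cite{HYYZ}. It deforms $f$ until the initial forms of its partial
derivatives are a regular sequence, and then applies the
Valabrega--Valla criterion \cite{VV}, as in \cite{LYZ}. A colon ideal
and two exact sequences express $\mu_k-\tau_k$ through the
multiplication by $f$ on the Milnor algebra. The rank of this
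multiplication is bounded with the help of a unimodality lemma.
For the family \eqref{eq:family}, it is computed by lifting graded
ranks that come from the representation theory of $\mathfrak{sl}_2$.

The present proof needs no regular sequences, no smoothness of tangent
cones and no Valabrega--Valla criterion. Their place is taken by the
linear map of Section~\ref{sec:substitution} and the short
Lemma~\ref{lem:substitution}. We also never compute $\mu_k-\tau_k$ or
lift ranks to the Milnor algebra, because a one-sided count suffices in
each direction.

Some ingredients are borrowed. From \cite{HYYZ} we keep the use of
Euler's identity and of semicontinuity, the cut at an intermediate
degree $c$ \cite[Lemma~2.6]{HYYZ}, and the three kinds of initial forms
in Section~\ref{sec:initial}. These forms appear in
\cite[Corollary~3.6]{HYYZ}, where their sufficiency is deduced from the
rank computation; here they give attainment directly. Our linear map is
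a finite-dimensional version of the classical fact that $\OO$ is a free
module over the power series ring in a system of parameters. Proving
that its determinant is nonzero by specializing to pure powers follows
Macaulay's treatment of the resultant \cite[Chapter~I]{Macaulay}.
Finally, Lemma~\ref{lem:slp} is Stanley's theorem \cite{Stanley}.
We include a proof by differentiation, the idea of which is due to
Reid, Roberts and Roitman \cite{RRR}. No result of the papers cited in
this subsection is assumed below.

\subsection{Plan of the proof}

The Jacobian ideal of $F$ is the monomial ideal
$J_0=(x_1^q,\ldots,x_N^q)$. The monomials in $\mm^kJ_0$ are exactly the
nonreduced ones of degree at least $q+k$. Hence
\begin{equation}\label{eq:monomial}
 \dim\OO/\mm^kJ_0=B(k),\qquad
 \dim\OO/(\mm^kJ_0+\mm^L)=B(k)-\sum_{v\geq L}h_v\quad(L\geq q+k).
\end{equation}
Section~\ref{sec:lower} transfers this count to a general $f$ and lists
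the multiples of $f$ that can be nonzero modulo $\mm^kJ(f)+\mm^L$.
This gives the lower bounds. Section~\ref{sec:upper} gives the upper
bounds for the family \eqref{eq:family}, and Section~\ref{sec:proof}
combines the two. Section~\ref{sec:complements} contains a by-product
and an example.

\section{A linear substitution and the lower bounds}\label{sec:lower}

For $f\in\mm^m$, we write $y_i=f_{x_i}/m$. These elements lie in
$\mm^q$ and generate $J(f)$. Euler's identity, applied to the part of
$f$ of degree $m$, gives
\begin{equation}\label{eq:euler}
 f-\sum_ix_iy_i\in\mm^{m+1}.
\end{equation}

\subsection{Truncation and semicontinuity}

We start with two standard facts.

\begin{lemma}\label{lem:open}
Let $n\geq0$.
\begin{enumerate}
\item An ideal $I\subseteq\OO$ satisfies $\dim\OO/I\leq n$ if and only
if $\dim\OO/(I+\mm^{n+1})\leq n$.
\item On a finite-dimensional subspace $V\subset\mm^m$, each of the
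conditions $\mu_k(f)\leq n$ and $\tau_k(f)\leq n$ is Zariski open.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Suppose that $\dim\OO/(I+\mm^{n+1})\leq n$. The chain of ideals
$I+\mm^v$, $0\leq v\leq n+1$, cannot drop at each of its $n+1$ steps.
So $\mm^v\subseteq I+\mm^{v+1}$ for some $v\leq n$, and Nakayama's
lemma gives $\mm^v\subseteq I$. Thus $I=I+\mm^{n+1}$. The converse is
clear.

(2) By (1) we may compute modulo $\mm^{n+1}$. There $\mm^kJ(f)$ is
spanned by the $x^\alpha y_i$ with $k\leq|\alpha|\leq n$, and $(f)$ by
the $x^\alpha f$ with $|\alpha|\leq n$. These vectors depend linearly
on $f$, and a lower bound on the rank of a matrix is an open condition.
\end{proof}

\subsection{Substituting the partial derivatives}\label{sec:substitution}

Fix $L\geq1$ and let $R=\OO/\mm^L$. Division of the exponents by $q$
writes each monomial uniquely as $x^{a+qb}$, with $x^a$ reduced and
$b\in\mathbb Z_{\geq0}^N$. For $f\in\mm^m$, define a $\C$-linear map
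\[
 \Phi_f\colon R\longrightarrow R,\qquad
 \Phi_f(x^{a+qb})=x^ay_1^{b_1}\cdots y_N^{b_N}.
\]
The right side lies in $\mm^{|a|+q|b|}$, so the map is well defined.
For all $v\geq0$ and $u\in R$ we have
\begin{equation}\label{eq:Phi}
 \Phi_f(\mm^vR)\subseteq\mm^vR,\qquad
 \Phi_f(x_i^qu)=y_i\Phi_f(u),
\end{equation}
as one sees on monomials. The entries of the matrix of $\Phi_f$ are
polynomials in the coefficients of $f$, and $\Phi_F$ is the identity.

\begin{lemma}\label{lem:substitution}
If $\Phi_f$ is bijective, it maps $\mm^kJ_0R$ onto $\mm^kJ(f)R$ for
every $k\geq0$.
\end{lemma}
\begin{proof}
The map $\Phi_f$ sends the finite-dimensional space $\mm^kR$
injectively into itself, and hence onto itself. By \eqref{eq:Phi},
\[
 \Phi_f\Bigl(\sum_ix_i^q\,\mm^kR\Bigr)
 =\sum_iy_i\,\Phi_f(\mm^kR)=\sum_iy_i\,\mm^kR.\qedhere
\]
\end{proof}

\subsection{Counting the multiples of the equation}

\begin{proposition}\label{prop:lower}
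Let $f\in\mm^m$ and $k\geq0$. Then $\mu_k(f)\geq B(k)$, and for every
integer $c\geq j$,
\begin{equation}\label{eq:lower}
 \tau_k(f)\geq B(k)-p(j)-\sum_{j\leq i<c}h_i-\sum_{i\geq c}h_{i+m+1}.
\end{equation}
\end{proposition}
\begin{proof}
Take $L=c+m+1$. Since $c+1\geq j+1\geq k$, we have $L>q+k$. To prove
the bound on $\mu_k$, we are free to choose $c$ so large that $L>S$.

\emph{Step 1. Reduction to bijective $\Phi_f$.}
Let $V$ be the span of $f$ and $F$. If one of the two inequalities
fails for $f$, then by Lemma~\ref{lem:open} it fails on a nonempty open
subset of $V$. The condition $\det\Phi\neq0$ defines another open
subset, which contains $F$. Two nonempty Zariski open subsets of a
vector space meet. We may therefore assume that $\Phi_f$ is bijective.

\emph{Step 2. The Milnor bound.}
Put $M=R/\mm^kJ(f)R$. Lemma~\ref{lem:substitution} and
\eqref{eq:monomial} give
\[
 \mu_k(f)\geq\dim M=B(k)-\sum_{i\geq c}h_{i+m+1}.
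\]
The sum is zero when $L>S$.

\emph{Step 3. The Tjurina bound.}
The elements $\Phi_f(x^\alpha)$ span $R$, so the products
$f\,\Phi_f(x^\alpha)$ span $fM$. Such a product vanishes in $M$ in each
of the following two cases.
\begin{itemize}
\item $|\alpha|\geq c$. By \eqref{eq:euler},
$f\in\mm J(f)+\mm^{m+1}$. So the product lies in
$(\mm^{c+1}J(f)+\mm^L)R\subseteq\mm^kJ(f)R$.
\item $|\alpha|\geq j$ and $x^\alpha$ is not reduced, say
$x^\alpha=x_i^qx^\beta$. The product equals
$y_i\cdot f\,\Phi_f(x^\beta)$, and the second factor lies in
$\mm^{m+|\beta|}R=\mm^{|\alpha|+1}R\subseteq\mm^kR$.
\end{itemize}
What remains are the monomials of degree less than $j$ and the reduced
monomials with $j\leq|\alpha|<c$. Hence
\[
 \dim fM\leq p(j)+\sum_{j\leq i<c}h_i.
\]
Since $M/fM$ is a quotient of $\OO/(f,\mm^kJ(f))$, we have
$\tau_k(f)\geq\dim M-\dim fM$. This proves \eqref{eq:lower}.
\end{proof}

\section{Upper bounds for the Fermat--Lefschetz family}\label{sec:upper}

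\subsection{The Lefschetz property by differentiation}

Let $G=P/(x_1^q,\ldots,x_N^q)$. The reduced monomials of degree $i$ are
a basis of its component $G_i$, so $\dim G_i=h_i$.

\begin{lemma}[Stanley]\label{lem:slp}
For $i,s\geq0$, the map $\ell^s\colon G_i\to G_{i+s}$ is injective if
$2i+s\leq S$ and surjective if $2i+s\geq S$.
\end{lemma}
\begin{proof}
For $r\in\mathbb Z_{\geq0}^N$, put
$K_r=(x_1^{r_1+1},\ldots,x_N^{r_N+1})\subset P$. The monomials outside
$K_r$ are the divisors of $x^r$. Injectivity is the case
$r=(q-1,\ldots,q-1)$ of the following claim.

\smallskip
\emph{Let $u$ be a linear combination of divisors of $x^r$ of degree
$i$. If $\ell^su\in K_r$ and $2i+s\leq|r|$, then $u=0$.}
\smallskip

We use induction on $i$, for all $r$ and $s$ at once. Let $i=0$. As
$s\leq|r|$, some monomial of degree $s$ divides $x^r$, and it has a
positive coefficient in $\ell^s$. So $\ell^s\notin K_r$, and $u=0$.

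Let $i>0$, fix $\nu$, and put $\partial=\partial/\partial x_\nu$.
If $r_\nu=0$, then $\partial u=0$. Otherwise, let $r'$ be obtained from
$r$ by lowering $r_\nu$ by one. Both $K_r$ and $\partial K_r$ lie in
$K_{r'}$, so
\[
 \ell^{s+1}\partial u=\ell\,\partial(\ell^su)-s\,\ell^su\in K_{r'}.
\]
Moreover, $\partial u$ is a combination of divisors of $x^{r'}$ of
degree $i-1$, and $2(i-1)+(s+1)\leq|r'|$. By induction, $\partial u=0$
in this case too. A form of positive degree whose partial derivatives
all vanish is zero, and the claim follows.

For surjectivity we may assume that $i+s\leq S$. The multiplication
$G_v\times G_{S-v}\to G_S\simeq\C$ is a perfect pairing, because it
matches each reduced monomial $x^a$ with $(x_1\cdots x_N)^{q-1}/x^a$
and with no other. The transpose of our map is therefore
$\ell^s\colon G_{S-i-s}\to G_{S-i}$. If $2i+s\geq S$, then
$2(S-i-s)+s\leq S$, and the transpose is injective.
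\end{proof}

Let $c$ be the least integer with $c\geq j$ and $2c+m+1\geq S$.
By the lemma, $\ell^{m+1}\colon G_i\to G_{i+m+1}$ is injective for
$j\leq i<c$ and surjective for $i\geq c$. In both cases its rank is
$\min\{h_i,h_{i+m+1}\}$. Consequently
\begin{equation}\label{eq:Q}
 Q(j)=\sum_{i\geq j}\dim\ell^{m+1}G_i
     =\sum_{j\leq i<c}h_i+\sum_{i\geq c}h_{i+m+1}.
\end{equation}

\subsection{Counting initial forms}\label{sec:initial}

For an ideal $I\subseteq\OO$, let $I^*\subseteq P$ be the homogeneous
ideal spanned by the lowest-degree forms of its elements. Then
$(I+\mm^v)/(I+\mm^{v+1})\simeq P_v/I^*_v$. By Lemma~\ref{lem:open}(1),
$\dim\OO/I$ is the supremum of the numbers $\dim\OO/(I+\mm^L)$, and so
\[
 \dim\OO/I=\sum_{v\geq0}\dim P_v/I_v^*.
\]

\begin{proposition}\label{prop:upper}
If $f$ has the form \eqref{eq:family}, then $\mu_k(f)\leq B(k)$ and
$\tau_k(f)\leq T(k)$ for all $k\geq0$.
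\end{proposition}
\begin{proof}
The initial form of $y_i$ is $x_i^q$. Hence $(\mm^kJ(f))^*$ contains
every nonreduced monomial of degree at least $q+k$, and
$\mu_k(f)\leq B(k)$.

Now let $I=(f,\mm^kJ(f))$. The ideal $I^*$ contains
\begin{enumerate}
\item[(a)] the multiples of $F$, the initial form of $f$;
\item[(b)] the nonreduced monomials of degree at least $q+k$;
\item[(c)] the spaces $\ell^{m+1}P_i$ for $i\geq j$.
\end{enumerate}
To see (c), note that $f-\sum_\nu x_\nu y_\nu$ has initial form
$-\frac{\lambda}{m}\ell^{m+1}$. Its product with any element of $\mm^j$
belongs to $I$, because $j+1\geq k$.

In degrees $v<q+k$ we use only (a). The products of $F$ with the $p(j)$
monomials of degree less than $k-1$ are independent and lie in these
degrees. Thus
\[
 \sum_{v<q+k}\dim P_v/I_v^*\leq p(q+k)-p(j).
\]
In degrees $v\geq q+k$, the space $P_v/I_v^*$ is a quotient of $G_v$ by
(b). The forms (c) all lie in this range of degrees, so
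\[
 \sum_{v\geq q+k}\dim P_v/I_v^*
 \leq\sum_{v\geq q+k}h_v-\sum_{i\geq j}\dim\ell^{m+1}G_i.
\]
The last sum is $Q(j)$ by \eqref{eq:Q}. Adding the two inequalities
gives $\tau_k(f)\leq T(k)$.
\end{proof}

\section{Proofs of the theorems}\label{sec:proof}

\subsection{The minima and their attainment}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:family}]
Apply Proposition~\ref{prop:lower} with the integer $c$ of
\eqref{eq:Q}. It gives $\mu_k(f)\geq B(k)$ and $\tau_k(f)\geq T(k)$ for
every $f\in\mm^m$, and in particular on $\Pall$. By
Proposition~\ref{prop:upper}, equality holds at all orders for each
$f$ of the form \eqref{eq:family}. Such an $f$ has order $m$ and
$\mu_0(f)=q^N<\infty$, so it lies in $\Pall$ if it is a polynomial.
\end{proof}

\subsection{Generic attainment in a fixed degree}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Let $U$ consist of those $f\in V_{m,d}$ whose parts of degrees $m$ and
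$d$ are nonzero and which satisfy
\[
 \mu_k(f)\leq B(k),\qquad\tau_k(f)\leq T(k)\qquad(0\leq k\leq S).
\]
Then $U\subseteq\Pclass$, and $U$ is open by Lemma~\ref{lem:open}.
By Theorem~\ref{thm:family}, it contains $F+\ell^{m+1}$ if $d=m+1$, and
$F+\ell^{m+1}+x_1^d$ if $d>m+1$. By Theorem~\ref{thm:main}, the
displayed inequalities are equalities on $U$.

It remains to treat $f\in U$ and $k>S$. The ideal $\mm^SJ(f)$ is
contained in $\mm^{q+S}$ and has the same colength $B(S)=p(q+S)$, so
the two are equal. Multiplying by $\mm^{k-S}$ gives
$\mm^kJ(f)=\mm^{q+k}$. Hence $\mu_k(f)=p(q+k)=B(k)$. Since $f$ has
order $m$, we have $uf\in\mm^{q+k}$ exactly when $u\in\mm^{k-1}$.
Therefore $\tau_k(f)=B(k)-p(j)$. This is $T(k)$, because $j\geq S$
forces $Q(j)=0$.
\end{proof}

\section{Graded algebras and an example}\label{sec:complements}

\subsection{The graded Tjurina algebras}

The proof also recovers \cite[Corollary~3.6]{HYYZ}. Write
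$\mathfrak n=(x_1,\ldots,x_N)\subset P$.

\begin{corollary}
For $f$ as in \eqref{eq:family} and $k\geq0$, the associated graded
algebra of $\OO/(f,\mm^kJ(f))$ is $P/K$, where
\[
 K=(F)+\mathfrak n^k(x_1^q,\ldots,x_N^q)+\mathfrak n^j\ell^{m+1}.
\]
\end{corollary}
\begin{proof}
The graded algebra is $P/I^*$, with $I=(f,\mm^kJ(f))$. The proof of
Proposition~\ref{prop:upper} shows that $K\subseteq I^*$ and
$\dim P/K\leq T(k)$. Since $\dim P/I^*=T(k)$ by
Theorem~\ref{thm:family}, we get $K=I^*$.
\end{proof}

\subsection{The two counts in an example}

Let $N=m=4$ and $k=2$. Then
\[
 (h_0,\ldots,h_8)=(1,4,10,16,19,16,10,4,1),\qquad j=1,\quad c=2,\quad L=7.
\]
For a general $f$, the algebra $M$ has dimension $p(5)+h_5+h_6=96$.
The ideal $fM$ is spanned by the five elements $f,x_1f,\ldots,x_4f$.
So $\tau_2(f)\geq91$ for general $f$, and hence for every $f\in\mm^4$.

For $f=F+\ell^5$, the initial forms (a)--(c) bound the Hilbert function
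of $P/I^*$ in degrees $0,\ldots,6$ by
\[
 1,\quad4,\quad10,\quad20,\quad35-1,\quad16,\quad10-4,
\]
and by zero in higher degrees. These numbers add up to $91$, which is
therefore the minimum of $\tau_2$ on $\mathcal P_{4;4}$.

\end{document}
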